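# Multi-cluster states, arbitrary dynamics and hyperchaotic attractors in a system of identical globally coupled phase oscillators with inertia

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-cluster regimes are studied in an ensemble of $N$ identical, globally coupled Kuramoto–Sakaguchi oscillators with mass $m$ and phase shift $\alpha$. For attractive coupling and large $m$, every partition of the ensemble into clusters of different sizes is proved to carry an attractor. For non-resonant partitions, which include all unequal two-cluster ones, the asymptotically sharp stability boundary is found. Resonant partitions support arbitrary dynamics: for each $\alpha\in(0,\pi/2)$, any smooth flow on a closed manifold is approximated by the slow motion on a multi-cluster attractor, for all sufficiently large $m$ and $N/m$. In particular, there are attractors whose entire basins have at least $L$ exponentially expanding directions, for any prescribed $L$.

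**Keywords:** phase oscillator, inertia, global coupling, cluster, weak chimera, hyperchaos, averaging

## 1. Introduction

Phase oscillators with inertia describe rotating units that adjust their frequencies gradually, such as the machines of a power grid. Even identical and globally coupled units can split into groups with different mean frequencies. Such states are called frequency clusters or weak chimeras [1].

Clusters in networks with two and three prescribed populations were analyzed in [2, 3]. For a single population, asymptotic stability conditions for solitary states were derived in [4], and the bifurcations of three oscillators were studied in [5]. In [6], multi-clusters of hierarchical sizes were related to the asymptotic theory of adaptive networks.

Our starting point is the work of Munyayev, Bolotov, Smirnov and Osipov [7]. They found the existence region of rotating two-cluster states and proved their tangential stability. Their transversal stability maps, and the hyperchaos that follows the destruction of the clusters, were obtained numerically. More recently, Schöhs, Thomé and Krischer [8] continued two- and three-cluster states numerically and described the locking of frequency triplets.

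For first-order oscillators with more general coupling functions, chaotic weak chimeras were studied in [9] and robust chaos in [10]. We know of no proof of hyperchaotic attractors in the model of [7].

The purpose of this work is to prove stability for any number of clusters and to determine how complex their motion can be. The main result is that the cluster sizes alone can encode any smooth flow. We follow the strategy of realization of vector fields, due to Poláčik [11] and developed for networks by Vakulenko and co-workers [12]. There the coupling coefficients or nonlinearities are adjustable, whereas here all couplings are equal and sinusoidal. The appearance of resonant three-body terms in pairwise coupled systems is also known in other settings [13].

Section 2 introduces the model. Section 3 derives the averaged equations and establishes existence. Section 4 treats stability (Theorem 1). Section 5 constructs attractors with prescribed dynamics (Theorem 2) and with hyperchaos (Theorem 3). Section 6 summarizes the results.

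## 2. The Kuramoto model with inertia. Multi-cluster modes

### 2.1. The model

We consider

$$
m\ddot\varphi_n+\dot\varphi_n=\omega+\frac1N\sum_{\tilde n=1}^N\sin(\varphi_{\tilde n}-\varphi_n-\alpha),\qquad n=1,\dots,N, \tag{1}
$$

with $0<\alpha<\pi$. By an *attractor* we mean an asymptotically stable compact invariant set. Transitivity is not required.

### 2.2. Basic equations for clusters

Divide the ensemble into $k\ge2$ in-phase clusters with sizes $N_j$ and phases $\psi_j$. Such states form an invariant *cluster manifold*. Write

$$
\frac{N_j}{N}=\beta_j+\frac{c_j}{m},\qquad \sum_j\beta_j=1,\qquad \sum_jc_j=0, \tag{2}
$$

where the $\beta_j>0$ are fixed and pairwise distinct, and $c$ is bounded. Put $\kappa=\sin\alpha$, $\varepsilon=1/m$ and $s=t/m$. With primes denoting $d/ds$, Eq. (1) becomes

$$
\psi''+\psi'=m\big(\Omega+f(\psi)\big)+g(\psi), \tag{3}
$$

where $\Omega_j=\omega-\kappa\beta_j$ and

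$$
f_j=\sum_{l\ne j}\beta_l\sin(\psi_l-\psi_j-\alpha),\qquad
g_j=-\kappa c_j+\sum_{l\ne j}c_l\sin(\psi_l-\psi_j-\alpha).
$$

We also use

$$
\Delta_{lj}=\Omega_l-\Omega_j,\qquad \sigma_j=\sum_{l\ne j}\frac{\beta_l}{2(\beta_j-\beta_l)^2}. \tag{4}
$$

A *triplet* is a set of three clusters whose values $\beta_j$ form an arithmetic progression. A partition without triplets is called *non-resonant*.

## 3. Existence of multi-cluster regimes

### 3.1. Averaged equations

In this subsection, remainders are estimated in $C^1$. The estimates are uniform for bounded $c$, bounded slow velocities $v,y$, and $\alpha$ in a compact subset of $(0,\pi)$.

Let $\mathsf D=\Omega\cdot\partial_x$. The *resonant part* of a trigonometric polynomial consists of the harmonics annihilated by $\mathsf D$. On the remaining harmonics $\mathsf D$ is invertible. Define

$$
U_j(x)=-\sum_{l\ne j}\frac{\beta_l}{\Delta_{lj}^2}\sin(x_l-x_j-\alpha),\qquad\text{so that}\quad \mathsf D^2U=f.
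$$

For small $\varepsilon$, the substitution $\psi=x+\varepsilon U(x)$, $x'=m\Omega+v$ is a change of coordinates. It turns (3) into

$$
(I+\varepsilon U_x)(v'+v)+\mathsf DU+2(\mathsf DU)_xv+\varepsilon U_{xx}[v,v]
=m\big(f(x+\varepsilon U)-f(x)\big)+g(x+\varepsilon U).
$$

Hence $v'=-v+G(x,v)+O(\varepsilon)$, where

$$
G=f_xU+g-\mathsf DU-2(\mathsf DU)_xv.
$$

Since the $\beta_j$ are distinct, the last three terms together have resonant part $-\kappa c$. So the resonant part $\bar G$ of $G$ does not depend on $v$.

Solve $\mathsf DW=G-\bar G$ and put $v=y+\varepsilon W(x,y)$. Only finitely many harmonics occur, so there are no small divisors. We obtain

$$
x'=m\Omega+y+O(\varepsilon),\qquad y'=-y+\bar G(x)+O(\varepsilon). \tag{5}
$$

To compute $\bar G$, expand

$$
\begin{aligned}
(f_xU)_j&=\sum_{l\ne j}\beta_l\cos(x_l-x_j-\alpha)(U_l-U_j)\\
&=\sum_{l\ne j}\sum_{i\ne j}\frac{\beta_l\beta_i}{2\Delta_{ij}^2}\big[\sin(x_l+x_i-2x_j-2\alpha)+\sin(x_i-x_l)\big]\\
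&\quad-\sum_{l\ne j}\sum_{i\ne l}\frac{\beta_l\beta_i}{2\Delta_{il}^2}\big[\sin(x_i-x_j-2\alpha)+\sin(x_i+x_j-2x_l)\big].
\end{aligned}
$$

The resonant terms are the constants with $i=j$ in the second sum and the terms belonging to triplets. Therefore

$$
\bar G_j=-\kappa c_j+\kappa^{-2}\beta_j\sigma_j\sin2\alpha+\text{(forces from the triplets containing } j). \tag{6}
$$

For a triplet with proportions $(1-r):1:(1+r)$, where $0<r<1$, put

$$
\chi=x_{\rm lower}+x_{\rm upper}-2x_{\rm middle},\qquad
A=\frac1{\kappa^2r^2},\quad B=2(1-r^2)A,\quad C=\frac{1-r}{2}A. \tag{7}
$$

Its forces on the lower, middle and upper clusters are, respectively,

$$
-(A-C)\sin\chi,\qquad \tfrac12B\sin(\chi-2\alpha),\qquad -C\sin\chi. \tag{8}
$$

### 3.2. Invariant manifolds under fast rotation

A closed invariant $C^1$ manifold $S$ is *normally attracting* if there are rates $0\le\lambda_1<\lambda_2$ with the following properties. Tangent vectors grow at most like $e^{\lambda_1|s|}$ in backward time, and the induced flow on the normal bundle decays at least like $e^{-\lambda_2s}$ in forward time, both uniformly on $S$. We use two classical results.

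**(P1)** [14, 15]. A normally attracting manifold of a flow or diffeomorphism persists under $C^1$-small perturbations. The perturbed manifold is $C^1$-close to $S$, is normally attracting, and attracts a fixed neighborhood of $S$.

**(P2)** [16]. Consider a smooth system $\dot u=F_1(u,w,\epsilon)$, $\epsilon\dot w=F_2(u,w,\epsilon)$. Suppose that $F_2(u,w_0(u),0)=0$ and that $\partial_wF_2$ has its spectrum in the open left half-plane at these points. Then over a compact domain of $u$, for small $\epsilon>0$, there is a locally invariant graph $w=w_\epsilon(u)$. It tends to $w_0$ in $C^2$ and attracts at a rate of order $1/\epsilon$.

The term $m\Omega$ in (5) is unbounded, so we need (P1) uniformly in the rotation speed. Consider

$$
z'=\mathcal Y(z)+\mathcal E_1(z,\vartheta),\qquad
\vartheta'=\varpi+\Theta(z)+\mathcal E_2(z,\vartheta),\qquad \vartheta\in\mathbb T^p, \tag{9}
$$

where $\mathcal Y$ and $\Theta$ are smooth and $S$ is normally attracting for $\mathcal Y$.

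For $\mathcal E=0$, the manifold $S\times\mathbb T^p$ is normally attracting, because the angles add at most a factor $1+|s|$ to the tangential growth. The time-one map is then the time-one map for $\varpi=0$ followed by the translation by $\varpi$. These maps depend only on $\varpi$ modulo $2\pi$, so they form a compact family.

In the variables $\vartheta-\varpi s$, the term $\varpi$ disappears, while the $C^1$ norm of $\mathcal E$ in the phase variables is unchanged. By Gronwall's inequality, the perturbed time-one map is $C^1$-close to the unperturbed one, uniformly in $\varpi$. Hence (P1) applies uniformly. The resulting manifold is the largest invariant set of the time-one map in a neighborhood. The flow commutes with this map and therefore preserves the manifold. This proves:

**Lemma 1.** *If $\|\mathcal E\|_{C^1}$ is below a threshold independent of $\varpi$, then (9) has a normally attracting manifold. It tends to $S\times\mathbb T^p$ in $C^1$ as $\|\mathcal E\|_{C^1}\to0$, uniformly in $\varpi$.*

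### 3.3. Rotating multi-cluster regimes

By (5), the region $|y|\le1+\max|\bar G|$ is trapping for large $m$. Its maximal invariant set $\mathcal A_0$ is an attractor within the cluster manifold. Along any trajectory with bounded $y$,

$$
\psi_j(t)-\psi_j(0)=(\omega-\beta_j\sin\alpha)\,t+O\big((1+t)/m\big), \tag{10}
$$

so all clusters drift relative to one another.

For a non-resonant partition, $\bar G$ is constant and $y-\bar G=O(\varepsilon)$ on $\mathcal A_0$. Lemma 1 with $z=y-\bar G$, $\vartheta=x$ and $S=\{0\}$ then shows that $\mathcal A_0$ is a $k$-dimensional torus.

## 4. Stability of multi-cluster regimes

### 4.1. Equations in variations. Transversal stability

As in [7], let $\xi$ be the difference of the variations of two oscillators in the same cluster $j$. Linearizing (1) gives the closed equation

$$
\xi''+\xi'+\big[a+mF(\psi)+F^c(\psi)\big]\xi=0,\qquad a=m\frac{N_j}{N}\cos\alpha. \tag{11}
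$$

Here $F=\sum_{l\ne j}\beta_l\cos(\psi_l-\psi_j-\alpha)$, and $F^c$ is the same sum with $c_l$ in place of $\beta_l$. These equations describe all directions transversal to the cluster manifold.

Consider trajectories on which $y$ stays in a fixed bounded set. They need not be periodic or regular. To remove the large oscillating coefficient, put

$$
Z(x)=\sum_{l\ne j}\frac{\beta_l}{\Delta_{lj}^2}\cos(x_l-x_j-\alpha),\qquad h(s)=\varepsilon Z(x(s)).
$$

Then

$$
h'=\mathsf DZ+O(\varepsilon),\qquad h''=-mF(x)+2(\mathsf DZ)_xy+O(\varepsilon).
$$

The substitution $\xi=e^h\eta_1$, $\eta_2=e^{2h}\eta_1'$ transforms (11) into

$$
\eta_1'=e^{-2h}\eta_2,\qquad \eta_2'=-\eta_2-e^{2h}(a+J)\eta_1, \tag{12}
$$

with $J=h''+h'^2+h'+mF(\psi)+F^c(\psi)$. The terms of order $m$ cancel, leaving

$$
J=J_0+O(\varepsilon),\qquad J_0=(\mathsf DZ)^2+F_xU+\mathsf DZ+2(\mathsf DZ)_xy+F^c.
$$

Thus $J$ is bounded uniformly in $m$. Fix a sufficiently large constant $a_0$.

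*Case 1: $a\ge a_0$.* Put $\Xi=(\sqrt a\,\eta_1,\ \eta_2+\eta_1/2)$. Since $h=O(\varepsilon)$ and $a\le m$, Eq. (12) gives

$$
\Xi'=\left[\begin{pmatrix}-1/2&\sqrt a\\-\sqrt a&-1/2\end{pmatrix}+O(a^{-1/2})\right]\Xi.
$$

Hence $(\log|\Xi|)'\le-1/4$, and all solutions decay exponentially.

*Case 2: $a\le-a_0$.* Here $a+J\le-1$, so the positive quadrant is invariant. In it, $\eta_1'\ge\eta_2/2$ and $\eta_2'\ge-\eta_2+\eta_1/2$. Therefore $(4\eta_1+\eta_2)'\ge(4\eta_1+\eta_2)/8$, and there are exponentially growing solutions.

*Case 3: $|a|\le a_0$, non-resonant partition.* The resonant part of $J_0$ is its mean $\bar J$ over $x$. The means of $(\mathsf DZ)^2$ and $F_xU$ are

$$
\sum_{l\ne j}\frac{\beta_l^2}{2\Delta_{lj}^2}
\qquad\text{and}\qquad
-\sum_{l\ne j}\frac{\beta_l^2+\beta_j\beta_l\cos2\alpha}{2\Delta_{lj}^2},
$$

and the other terms have mean zero. In this case $\cos\alpha=O(\varepsilon)$, so $\bar J=\beta_j\sigma_j+O(\varepsilon)$. Solve $\mathsf DH=J_0-\bar J$ and replace $\eta_2$ by $\eta_2+\varepsilon H\eta_1$. The matrix of (12) becomes

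$$
\begin{pmatrix}0&1\\-(a+\beta_j\sigma_j)&-1\end{pmatrix}+O(\varepsilon).
$$

If $a+\beta_j\sigma_j$ is bounded away from zero, the constant matrix is hyperbolic, and its type survives the $O(\varepsilon)$ term. There is exponential decay when this number is positive, and exponential growth when it is negative. The positive correction $\beta_j\sigma_j$ is an instance of Kapitza's vibrational stabilization [17].

### 4.2. Nonlinear stability and the stability boundary

Let $\mathcal A$ be an attractor within the cluster manifold, with a compact trapping neighborhood $\mathcal V$ on which all equations (11) decay uniformly. Choose $T$ so that the time-$T$ map sends $\mathcal V$ into its interior and its transversal derivative has norm at most $1/4$.

This map sends a sufficiently thin tube around $\mathcal V$ into itself and at least halves the distance to the cluster manifold. Hence $\mathcal A$ is an attractor of the full system (1).

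Taking $c=0$ and combining the three cases, we obtain the following result.

**Theorem 1.** *Fix pairwise distinct sizes $N_1,\dots,N_k$, and let $\beta_j=N_j/N$.*

*(a) For fixed $\alpha\in(0,\pi/2)$ and all large $m$, the rotating regime $\mathcal A_0$ is an attractor of (1). For fixed $\alpha\in(\pi/2,\pi)$ and all large $m$, it is linearly unstable.*

*(b) Suppose the partition is non-resonant, and let $\sigma=\min\{\sigma_j:N_j\ge2\}$. Fix $\delta>0$ and a compact interval of $\alpha$ in $(0,\pi)$. For all large $m$, the torus $\mathcal A_0$ is an attractor of (1) if $m\cos\alpha\ge-\sigma+\delta$, and is linearly unstable if $m\cos\alpha\le-\sigma-\delta$.*

For two clusters with fractions $\beta<1/2$ and $1-\beta$, the large cluster therefore loses stability first, at

$$
\alpha=\frac\pi2+\frac{\beta}{2(1-2\beta)^2m}+o(1/m). \tag{13}
$$

For $\beta=3/8$ and $m=40$, the leading-order thresholds of the large and small clusters are $1.646$ and $1.696$. This is consistent with Case 9 of [7], where only the large cluster is unstable at $\alpha=1.67$.

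## 5. Scenarios of complex dynamics of resonant multi-cluster regimes

Fix $0<\alpha<\pi/2$, a closed manifold $M$, and a smooth vector field $X$ on $M$.

We say that a system *carries* a field $\tilde X$ on $M$ if it has a normally attracting manifold $S$ and a smooth map $\Pi$ from a neighborhood of $S$ to $M$, such that $\Pi|_S$ is a diffeomorphism taking the vector field on $S$ to $\tilde X$.

By (P1), a $C^1$-close system carries a $C^1$-close field, with the same $\Pi$. The same holds when we pass from a reduced system to a singularly perturbed one as in (P2). Indeed, (P1) applies on the slow graph, and the additional normal directions contract at a rate of order $1/\epsilon$. We use these two facts repeatedly.

### 5.1. An auxiliary quadratic system

We first show that the systems

$$
\frac{dY_i}{d\tau}=Y_i^2+\sum_{j=1}^nK_{ij}Y_j+K_{i0},\qquad i=1,\dots,n, \tag{14}
$$

with arbitrary dimension $n$ and real coefficients $K$, carry fields arbitrarily $C^1$-close to $X$. The slow–fast argument follows the pattern of [12].

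Embed $M$ in the interior of a closed ball $\mathcal B\subset\mathbb R^d$, and let $\pi_M$ be the nearest-point projection. For large $\lambda$, the manifold $M$ is normally attracting for the field

$$
X(\pi_Mq)-\lambda(q-\pi_Mq).
$$

Extend this field smoothly from a neighborhood of $M$ to $\mathcal B$.

The functions $\sqrt{1+\mathbf w\cdot q}$ with small $\mathbf w$ span a dense subspace of $C^1(\mathcal B)$. To see this, note that their closed span contains their $\mathbf w$-derivatives at $\mathbf w=0$, which are nonzero multiples of all monomials. The extended field can therefore be approximated in $C^1$ by a finite sum $\sum_l\mathbf v_l\sqrt{1+\mathbf w_l\cdot q}$.

This sum is the reduced field of

$$
\frac{dq_i}{d\tau}=\sum_l(\mathbf v_l)_iz_l+\epsilon_1q_i^2,\qquad
\epsilon_1\frac{dz_l}{d\tau}=1+\mathbf w_l\cdot q-z_l^2
$$

on the stable branch $z_l>0$. For small $\epsilon_1$, this system carries a field close to $X$. In the variables $Y_i=\epsilon_1q_i$ and $Y_{d+l}=-z_l/\epsilon_1$, it has exactly the form (14). From now on, $n$ and $K$ are fixed.

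### 5.2. Choice of cluster sizes

Let $0<\epsilon_2<1/10$. Choose rationally independent numbers

$$
b_i\in(1,1+\epsilon_2),\qquad b_{ij}\in(2-\epsilon_2,2),\qquad 1\le i\le j\le n,
$$

and put $b_{ji}=b_{ij}$. Take the fractions $\beta$ proportional to:

- the $n$ middle sizes $b_i$;
- the $n(n+1)/2$ upper sizes $b_{ij}$;
- the $n^2$ lower sizes $2b_i-b_{ij}$, one for each ordered pair $(i,j)$.

These $k=3n(n+1)/2$ numbers are positive and distinct. The three groups have diameters below $0.3$ and are separated by gaps above $0.7$. A triplet therefore lies in a single group or meets all three.

Rational independence excludes the first possibility. In the second, it leaves exactly the triplets

$$
(2b_i-b_{ij},\ b_i,\ b_{ij}),\qquad 1\le i,j\le n.
$$

Denote their quantities (7) by $\chi_{ij},A_{ij},B_{ij},C_{ij}$. Their parameters $r_{ij}=b_{ij}/b_i-1$ tend to $1$ as $\epsilon_2\to0$.

Write $\chi=\Lambda x$. Each lower phase enters just one $\chi_{ij}$, with coefficient one. Hence $\chi$, together with the $p=n(n+3)/2$ middle and upper phases $\vartheta$, forms a coordinate system on $\mathbb T^k$. Moreover $\Lambda\Omega=0$.

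Triplets with the same index $i$ share their middle cluster, and the triplets $(i,j)$ and $(j,i)$ share their upper cluster. By (8), system (5) without its remainders becomes

$$
\chi_{ij}''+\chi_{ij}'=\nu_{ij}-A_{ij}\sin\chi_{ij}-\mathbf 1_{i\ne j}\,C_{ji}\sin\chi_{ji}-\sum_{l=1}^nB_{il}\sin(\chi_{il}-2\alpha), \tag{15}
$$

$$
\zeta'=-\zeta+\Gamma(\chi,c),\qquad \vartheta'=m\hat\Omega+\zeta. \tag{16}
$$

Here $\zeta$, $\Gamma$ and $\hat\Omega$ are the middle and upper components of $y$, $\bar G$ and $\Omega$.

By (6), $\nu=-\kappa\Lambda c+\mathrm{const}$. The matrix $\Lambda$ is onto and annihilates $(1,\dots,1)$. So **every** $\nu$ is attained by some $c$ with $\sum c_j=0$. We choose this $c$ as an affine function of $\nu$.

### 5.3. Reduction of the triplet equations

We place each diagonal triplet near a saddle-node point and use the other triplets as adjustable links. Write

$$
A_{ii}\sin\chi+B_{ii}\sin(\chi-2\alpha)=R_i\cos(\chi-\chi_i^*),\qquad
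\gamma_i=B_{ii}\cos(\chi_i^*-2\alpha),
$$

where $R_i>0$ because $\sin2\alpha\ne0$. Differentiating at $\chi_i^*$ gives $A_{ii}\cos\chi_i^*+\gamma_i=0$. If $\gamma_i$ were zero, both $\cos\chi_i^*$ and $\cos(\chi_i^*-2\alpha)$ would vanish, contradicting $\sin2\alpha\ne0$. Thus $\gamma_i\ne0$.

Let $\nu^0$ be the value of $\nu$ for which the point $\chi_{ii}=\chi_i^*$, $\chi_{ij}=2\alpha-\pi/2$ $(i\ne j)$ is an equilibrium of (15). For small $\rho>0$, put $\tau=\rho s$ and, with $i\ne j$,

$$
\begin{aligned}
\chi_{ii}&=\chi_i^*+\rho u_i,&\chi_{ii}'&=\rho^2P_{ii},&\nu_{ii}&=\nu_{ii}^0+\rho^2\mu_{ii},\\
\chi_{ij}&=2\alpha-\pi/2+\rho w_{ij},&\chi_{ij}'&=\rho P_{ij},&\nu_{ij}&=\nu_{ij}^0+\rho\mu_{ij}.
\end{aligned}
$$

Since $\sin(\chi_{ij}-2\alpha)=-\cos(\rho w_{ij})$, we obtain

$$
\begin{aligned}
\frac{du_i}{d\tau}&=P_{ii},\\
\rho\frac{dP_{ii}}{d\tau}&=-P_{ii}+\mu_{ii}+\tfrac12R_iu_i^2-\tfrac12\sum_{j\ne i}B_{ij}w_{ij}^2+O(\rho^2),\\
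\rho\frac{dw_{ij}}{d\tau}&=P_{ij},\\
\rho\frac{dP_{ij}}{d\tau}&=-P_{ij}+\mu_{ij}-\gamma_iu_i-\sin2\alpha\,(A_{ij}w_{ij}+C_{ji}w_{ji})+O(\rho),\\
\rho\frac{d\zeta}{d\tau}&=-\zeta+\mathrm{const}+O(\rho).
\end{aligned} \tag{17}
$$

The right-hand sides are smooth at $\rho=0$. The variables $u_i$ are slow, and all others are fast.

The fast Jacobian is block triangular. The variables $P_{ii}$ and $\zeta$ contribute the eigenvalue $-1$. Each pair $i<j$ contributes the roots of $\lambda^2+\lambda+\varkappa=0$, where $\varkappa$ runs over the eigenvalues of

$$
\sin2\alpha\begin{pmatrix}A_{ij}&C_{ji}\\C_{ij}&A_{ji}\end{pmatrix}.
$$

These eigenvalues are real because $C_{ij}C_{ji}>0$. They are positive because $\sin2\alpha>0$, the trace is positive, and $\mathcal D_{ij}=A_{ij}A_{ji}-C_{ij}C_{ji}>0$. Hence (P2) applies.

Now put $u_i=u_i^0+2Y_i/R_i$. At the fast equilibrium, $w_{ij}=w_{ij}^0+\ell_{ij}(Y)$, where

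$$
\ell_{ij}(Y)=-\frac{2a_{ij}}{R_i}Y_i+\frac{2\hat a_{ij}}{R_j}Y_j,\qquad
a_{ij}=\frac{A_{ji}\gamma_i}{\mathcal D_{ij}\sin2\alpha},\qquad
\hat a_{ij}=\frac{C_{ji}\gamma_j}{\mathcal D_{ij}\sin2\alpha}\ne0.
$$

For any $u^0$, the constants $w_{ij}^0$ can be given arbitrary values by the choice of the $\mu_{ij}$, $i\ne j$. The reduced system is

$$
\frac{dY_i}{d\tau}=Y_i^2+\Big(R_iu_i^0+\sum_{j\ne i}B_{ij}a_{ij}w_{ij}^0\Big)Y_i
-\sum_{j\ne i}\frac{R_i}{R_j}B_{ij}\hat a_{ij}w_{ij}^0\,Y_j
+\mathrm{const}_i-\frac{R_i}{4}\sum_{j\ne i}B_{ij}\ell_{ij}(Y)^2. \tag{18}
$$

We match its coefficients with those of (14) in three steps:

1. Choose $w_{ij}^0$ to obtain $K_{ij}$ for $i\ne j$. This is possible because $B_{ij}\hat a_{ij}\ne0$.
2. Choose $u_i^0$ to obtain $K_{ii}$.
3. Choose $\mu_{ii}$, which enters $\mathrm{const}_i$ with coefficient $R_i/2$, to obtain $K_{i0}$.

System (18) now differs from (14) only by its last term, which does not depend on these choices. As $\epsilon_2\to0$, we have $A_{ij},R_i\to\kappa^{-2}$ and $B_{ij},C_{ij},\gamma_i\to0$. The last term therefore tends to zero in $C^1$ on compact sets.

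Fix $\epsilon_2$ small enough for (P1), and then $\rho$ small enough for (P2). In the time $s$, the system for $z=(\chi,\chi',\zeta)$ now carries $\rho\tilde X$, with $\tilde X$ as close to $X$ as desired.

Denote its invariant manifold by $S$, the projection by $\Pi$, and the value of $c$ by $c^*$. Let $V(q)$ be the value of $\zeta$ at the point of $S$ over $q\in M$. None of these objects depends on $m$ or $N$.

### 5.4. Return to the original system

In the coordinates $(z,\vartheta)$, the exact cluster equations (5) have the form (9), with $\varpi=m\hat\Omega$. Near $S\times\mathbb T^p$, the perturbation has $C^1$ norm $O(1/m+|c-c^*|)$.

Lemma 1 gives a normally attracting manifold $\mathcal A$ of the cluster equations, $C^1$-close to $S\times\mathbb T^p$. The functions $q=\Pi(z)$ and $\vartheta$ are coordinates on it. Since $\cos\alpha>0$, Case 1 of Section 4.1 applies to every cluster for large $m$. By Section 4.2, $\mathcal A$ is an attractor of (1).

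It remains to choose integer sizes. Round the numbers $N(\beta_j+c_j^*/m)$ up or down so that their sum remains $N$. This gives $|c_j-c_j^*|<m/N$. We have proved the main result.

**Theorem 2.** *Let $0<\alpha<\pi/2$ and $\omega\in\mathbb R$. Let $X$ be a smooth vector field on a closed manifold $M$, and let $\delta>0$. There exist $k$, $p$, $\beta$, $c^*$, $\hat\Omega$, a number $\rho>0$, a $C^1$ map $V:M\to\mathbb R^p$, and a field $\tilde X$ with $\|\tilde X-X\|_{C^1}<\delta$, such that the following holds.*

*For every $\delta'>0$ there are $m_0,\delta_0>0$ such that, whenever*

$$
m\ge m_0,\qquad \big|m(N_j/N-\beta_j)-c_j^*\big|\le\delta_0\quad(j=1,\dots,k), \tag{19}
$$

*system (1) has a $k$-cluster attractor $\mathcal A$, which is a $C^1$ manifold diffeomorphic to $M\times\mathbb T^p$. The motion on it is*

$$
m\dot q=\rho\tilde X(q)+\mathcal E_1(q,\vartheta),\qquad
m\dot\vartheta=m\hat\Omega+V(q)+\mathcal E_2(q,\vartheta),\qquad
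\|\mathcal E\|_{C^1}<\delta'. \tag{20}
$$

*Sizes satisfying (19) exist for every $m\ge m_0$ and every $N\ge m/\delta_0$.*

Only lower bounds on $m$ and $N/m$ are required. Consequently, any finite collection of flows is realized in one and the same system (1), and the initial conditions decide which of them is observed.

### 5.5. Hyperchaos

We use the standard cone criterion [18]. Suppose a continuous invariant bundle over a compact invariant set is uniformly expanded, at a rate strictly greater than the growth rate on the quotient bundle. Then it is surrounded by an expanding cone field that is strictly invariant under some time-$T$ map. This property persists under $C^1$-small perturbations of the map, with arbitrarily small changes of the rates. The cone field also extends to a neighborhood of the set.

Let $X$ be the suspension flow of the product of $L$ copies of the torus automorphism $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. It is an Anosov flow with an $L$-dimensional unstable bundle. For small $\delta$ the same is true of $\tilde X$, whose unstable bundle we denote by $E^u$.

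First take $\mathcal E=0$ in (20). The vectors

$$
\Big(\delta q,\ \int_{-\infty}^0V_q(q(s))\,\delta q(s)\,ds\Big),\qquad \delta q\in E^u,
$$

form a continuous invariant $L$-dimensional bundle. The integral converges because $\delta q(s)$ decays exponentially in backward time. In the time $s$, this bundle is expanded at a rate at least $3\lambda$, for some $\lambda>0$ independent of $m$. On the quotient, the growth is at most linear.

The compactness argument of Lemma 1 shows that the cone criterion is uniform in $m\hat\Omega$. Hence, for small $\delta'$, the flow (20) has an invariant $L$-dimensional bundle expanded at a rate at least $2\lambda$, with growth rate at most $\lambda$ on the quotient.

Passing to the full phase space of (1) adds to this quotient only the directions normal to $\mathcal A$, all of which contract. So there is an invariant cone field on a full neighborhood of $\mathcal A$, expanded at a rate at least $\lambda$. Every trajectory in the basin eventually stays in this neighborhood.

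Finally, for $N\ge m/\delta_0$, the number of integer vectors with sum $N$ that satisfy (19) is at least a positive constant times $(N/m)^{k-1}$. For large $m$ they are not permutations of one another, since the $\beta_j$ are distinct. By (10), each trajectory on $\mathcal A$ determines its partition, so the corresponding attractors are disjoint. We conclude:

**Theorem 3.** *For every $\alpha\in(0,\pi/2)$ and every integer $L\ge1$, there are positive constants $m_0,C_0,C_1,\lambda$ and an integer $k\ge3$ with the following property. For all $m\ge m_0$ and $N\ge C_0m$, system (1) has at least $C_1(N/m)^{k-1}$ attractors with $k$ frequency clusters, no two of which are related by a permutation of the oscillators.*

*Along every trajectory in their basins, an $L$-dimensional space of perturbations grows at an exponential rate at least $\lambda/m$. In particular, every ergodic invariant measure on these attractors has at least $L$ positive Lyapunov exponents.*

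## 6. Conclusion

The existence and stability theory of two-cluster regimes in [7] has been extended, for large mass, to any number of clusters. The following results were obtained:

1. For attractive coupling, every partition into clusters of distinct sizes carries an attractor of the full system.
2. For non-resonant partitions, stability extends into the repulsive region, up to $m\cos\alpha=-\sigma+o(1)$. For two clusters this gives the explicit boundary (13).
3. For each $\alpha\in(0,\pi/2)$, resonant partitions approximate every smooth flow on a closed manifold, up to a rescaling of time and additional rotating phases.
4. Hyperchaotic weak chimera attractors with at least any prescribed number of positive Lyapunov exponents exist for all sufficiently large $m$ and $N/m$.

The thresholds on $m$ and $N/m$ are not explicit, and the sizes of the basins are not estimated. The hyperchaotic attractors constructed here consist of in-phase clusters. The chimeras with an incoherent group that were observed numerically in [7] under repulsive coupling are not covered by these results.
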